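\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=23cm,width=16cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short proof of the wave-function formula for KdV tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin, Yang and Zagier expressed the logarithmic derivatives of the tau-function of an arbitrary solution of the KdV hierarchy as cyclic sums of a kernel made from a pair of wave functions. We give a short scalar proof of their formula. One residue computation gives the action of the loop operator on the wave functions. The Leibniz rule then yields an identity that contains both the two-point formula and the step from $n$ to $n+1$ points. No matrix resolvents, fermions or Fay identities are needed.
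\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the main formula of Dubrovin, Yang and Zagier~\cite{DYZ} directly from the definition of a pair of wave functions. We first collect the definitions, in the normalization of~\cite{DYZ}, so that the note can be read on its own.

\subsection{The KdV hierarchy and its tau-structure}
Let $\A=\QQ[u_0,u_1,\dots]$, with the derivation $\p$ given by $\p u_i=u_{i+1}$. Put
\[
L=\p^2+2u_0,\qquad A_k=\frac1{(2k+1)!!}\bigl(L^{k+1/2}\bigr)_+\qquad(k\ge0),
\]
where the subscript $+$ denotes the differential part. The KdV derivations $\cD_k$ of~$\A$ are defined by $[\cD_k,\p]=0$ and $2\cD_ku_0=[A_k,L]$. They commute with each other~\cite{Dickey}, and $\cD_0=\p$, $\cD_1u_0=u_0u_1+u_3/12$.

Let $V$ be any commutative $\QQ$-algebra with a derivation $\p_x$, for instance $\CC[[x]]$, $\CC((x))$ or a ring of elliptic functions. Write $\bt=(t_0=x,t_1,t_2,\dots)$. For $u\in V[[t_1,t_2,\dots]]$, the \emph{value at $u$} of an element of~$\A$ is obtained by substituting $\p_x^iu$ for~$u_i$. We call $u$ a \emph{solution} of the KdV hierarchy if $\p_{t_k}u$ is the value of $\cD_ku_0$ for every~$k$.

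The \emph{canonical tau-structure} is the family of elements $\Omega_{p,q}\in\A$ $(p,q\ge0)$ without constant term such that
\begin{equation}\label{taustr}
\Omega_{0,0}=u_0,\qquad \Omega_{p,q}=\Omega_{q,p},\qquad \cD_r\Omega_{p,q}=\cD_q\Omega_{p,r}.
\end{equation}
These relations imply $\p^2\Omega_{p,q}=\p\,\cD_q\Omega_{0,p}=\cD_q\cD_p\Omega_{0,0}$, that is,
\begin{equation}\label{ddOmega}
\p^2\Omega_{p,q}=\cD_p\cD_qu_0 .
\end{equation}
The values $\Omega_{p,q}(\bt)$ at a solution $u$ are the second derivatives $\p_{t_p}\p_{t_q}\log\tau$ of the logarithm of its tau-function. For $n\ge2$ the \emph{$n$-point correlation functions} of $u$ and their generating series are
\[
\Omega_{p_1,\dots,p_n}(\bt)=\p_{t_{p_3}}\cdots\p_{t_{p_n}}\Omega_{p_1,p_2}(\bt),\qquad
W_n=\sum_{p_1,\dots,p_n\ge0}\Omega_{p_1,\dots,p_n}(\bt)\prod_{j=1}^n\frac{(2p_j+1)!!}{z_j^{2p_j+2}}.
\]

\subsection{The formula in terms of wave functions}
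Fix a solution $u$, and replace $L$ and $A_k$ by their values at~$u$. Let $\widetilde V\supseteq V$ be a commutative ring to which $\p_x$ extends, and put
\[
R_0=\widetilde V[[t_1,t_2,\dots]],\qquad \xi(z)=\sum_{k\ge0}\frac{t_k\,z^{2k+1}}{(2k+1)!!}.
\]
The dependence on $\bt$ is suppressed from now on, and $\res_z$ denotes the coefficient of~$z^{-1}$. A \emph{pair of wave functions} of $u$ consists of two series
\[
\psi(z)=\Bigl(1+\frac{\phi_1}{z}+\frac{\phi_2}{z^2}+\cdots\Bigr)e^{\xi(z)},\qquad
\psi^*(z)=\Bigl(1+\frac{\phi_1^*}{z}+\frac{\phi_2^*}{z^2}+\cdots\Bigr)e^{-\xi(z)}
\]
with coefficients in $R_0$, each of which solves\footnote{The flow equation for $\psi^*$ is printed in~\cite{DYZ} as $-\p_{t_k}\psi^*=A_k\psi^*$, which cannot hold for $k=0$. The operator on the right should be the formal adjoint $A_k^*=-A_k$, and this gives~\eqref{linear}.}
\begin{equation}\label{linear}
Ly=z^2y,\qquad \p_{t_k}y=A_ky\qquad(k\ge0),
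\end{equation}
and which together satisfy
\begin{equation}\label{residue}
\res_z\,(\p_x^i\psi(z))\,\psi^*(z)=0\qquad(i\ge0).
\end{equation}
Apart from the definitions, we use only the following textbook fact (\cite{DKJM}, \cite[Chapter~6]{Dickey}).

\begin{itemize}
\item[(E)] \emph{Every $f\in\CC[[x]]$ is the initial value $u(x,0,0,\dots)$ of a solution, and this solution has a pair of wave functions with $\widetilde V=\CC[[x]]$.}
\end{itemize}

\noindent The pair is $\psi=\Phi e^{\xi}$, $\psi^*=(\Phi^*)^{-1}e^{-\xi}$, where $\Phi$ is a dressing operator. Fact~(E) serves only to turn identities valid for all solutions into identities in~$\A$.

The \emph{kernel} of a pair is
\begin{equation}\label{defD}
D(z,w)=\frac{\psi(z)\,\psi^*_x(w)-\psi^*(w)\,\psi_x(z)}{w^2-z^2}.
\end{equation}
In the sums below, $S_n/C_n$ is the set of cyclic orders of $1,\dots,n$, and $\sigma(n+1)=\sigma(1)$.

\begin{theorem}[{\cite[Theorem~1]{DYZ}}]\label{thm1}
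For every solution $u$, every pair of wave functions of $u$, and every $n\ge2$,
\begin{equation}\label{main}
W_n=(-1)^{n-1}\sum_{\sigma\in S_n/C_n}\ \prod_{i=1}^nD\bigl(z_{\sigma(i)},z_{\sigma(i+1)}\bigr)-\frac{\delta_{n,2}}{(z_1-z_2)^2}.
\end{equation}
\end{theorem}

The formula has a second form, in which the pair does not appear. The equation
\begin{equation}\label{beq}
b\,b_{xx}-\tfrac12b_x^2-2(z^2-2u)\,b^2=-2z^2
\end{equation}
determines recursively a unique power series $b(z)=1+u/z^2+\cdots$ in $z^{-2}$, whose coefficients are the values at $u$ of fixed elements of~$\A$. It is denoted $b(z^2,\bt)$ in~\cite{DYZ}. Put
\[
K(z,w)=\frac{b(z)\bigl(\frac12b_x(w)-w\bigr)-b(w)\bigl(\frac12b_x(z)+z\bigr)}{w^2-z^2}.
\]

\begin{theorem}[{\cite[Theorem~2]{DYZ}}]\label{thm2}
For every solution $u$ and every $n\ge2$,
\begin{equation}\label{mainK}
W_n=\frac{(-1)^{n-1}}{b(z_1)\cdots b(z_n)}\sum_{\sigma\in S_n/C_n}\ \prod_{i=1}^nK\bigl(z_{\sigma(i)},z_{\sigma(i+1)}\bigr)-\frac{\delta_{n,2}}{(z_1-z_2)^2}.
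\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{DYZ} both formulas are printed with the factor $-1$ in place of $(-1)^{n-1}$. For odd $n$ this is a slip, as Example~\ref{ex} shows. The printed formulas become \eqref{main} and~\eqref{mainK} if $D$ and $K$ are replaced by $-D$ and~$-K$.
\end{remark}

\begin{remark}
The proof in~\cite{DYZ} starts from the matrix-resolvent formula for $W_n$ of Bertola, Dubrovin and Yang~\cite{BDY}. It establishes that formula through the Drinfeld--Sokolov lemma, the evolution equation of the resolvent and an induction on traces. It then writes the resolvent as a scalar plus a matrix of rank one, and removes the scalar by a commutator identity. For $V=\CC[[x]]$ one can instead pass to the Sato Grassmannian and use Zhou's formula~\cite{Zhou}, which rests on the boson--fermion correspondence; see also~\cite{ABDKS}. Analogous formulas are proved for the Toda lattice in~\cite{Yang}, for the AKNS hierarchy in~\cite{Fu}, and for hermitian matrix models in~\cite{YZZ}.
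\end{remark}

Our proof rests on the single identity
\[
\nabla(\z)\bigl(\psi(z)\psi^*(w)\bigr)=-\p_x\bigl(D(z,\z)\,D(\z,w)\bigr),
\]
where $\nabla(\z)$ is the loop operator. We include in $\nabla(\z)$ the trivial even flows, which only rescale $\psi$ and~$\psi^*$. With this choice the identity has no correction terms, and it follows from~\eqref{residue} in a few lines. For $w=z$ it gives the case $n=2$ of Theorem~\ref{thm1}. For independent $z$ and $w$ it gives the induction step.

\begin{remark}
Two of the ideas used here are known. The first is that an equation of the form $\nabla D=-DD$ generates cyclic sums. This is the self-replication of kernels in the work of Berg\`ere, Borot and Eynard (\cite{BE}, \cite[Corollary~2.1]{BoE}, \cite[Lemma~2.2]{BBE}), where it is developed for linear differential systems in the spectral variable. The second is the reproducing property~\eqref{reproduce} of $D$, which is the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov~\cite{GO} and a squared eigenfunction potential in the sense of Oevel~\cite{Oevel}. This property is a form of the spectral representation of Aratyn, Nissimov and Pacheva~\cite[(3.30)--(3.32)]{ANP}. The action of the KdV loop operator on wave functions, written in terms of the resolvent, is also classical and is used in~\cite{BDY}. What we add is the short route from \eqref{residue} to~\eqref{main}, valid over any~$V$. None of the results mentioned in this remark is assumed.
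\end{remark}

\subsection{An example}
The following computation checks the sign in~\eqref{main}.

\begin{example}\label{ex}
Take the Witten--Kontsevich solution, whose initial value is $f=x$. For the Airy pair of wave functions, the kernel at $\bt=0$ is given in~\cite[Section~1.4]{DYZ}:
\[
D(z,w)=\frac1{z-w}+a(z,w)+(\text{terms of degree}\le-7),\qquad a(z,w)=\frac{5z^2-7zw+5w^2}{24\,z^3w^3}.
\]
The part of degree $-6$ of the cyclic sum for $n=3$ is therefore
\[
2\sum_{k=1}^3\frac{a(z_i,z_j)}{(z_j-z_k)(z_k-z_i)}=\frac1{z_1^2z_2^2z_3^2},\qquad\text{where }\{i,j,k\}=\{1,2,3\}.
\]
Since $\Omega_{0,0,0}=u_x=1$ at $\bt=0$, the sign for $n=3$ must be~$+$.
\end{example}

\subsection*{Organization of the paper}
Section~\ref{sec2} computes the action of the loop operator on the wave functions and on the kernel. Theorems \ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}. Section~\ref{sec4} records two by-products of the proof.

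\section{The loop operator and the kernel}\label{sec2}

\subsection{The loop operator}
Define $R_n=R_{n-1}((z_n^{-1}))$ for $n\ge1$, and let $E_n$ be obtained from $R_n$ by adjoining the formal symbols $e^{\pm\xi(z_1)},\dots,e^{\pm\xi(z_n)}$. For $i\ne j$ the element $z_i^2-z_j^2$ is invertible in $R_n$, so $D(z_i,z_j)\in E_n$. We shall prove~\eqref{main} in~$R_n$. It then holds with the denominators cleared, and hence for any other way of expanding them.

For $m\ge0$ let $\delta_m$ be the derivation of $E_n$ defined by
\[
\delta_{2k+1}=(2k+1)!!\,\p_{t_k}\ \text{ and }\ \delta_{2k}=0\ \text{ on }R_n,\qquad \delta_m\,e^{\xi(z_i)}=z_i^m\,e^{\xi(z_i)}.
\]
These derivations commute, and $\delta_1=\p_x$. Put $B_{2k}=L^k$ and $B_{2k+1}=(2k+1)!!\,A_k$. Then \eqref{linear} gives
\begin{equation}\label{flows}
\delta_m\psi=B_m\psi,\qquad \delta_m\psi^*=(-1)^{m+1}B_m\psi^* .
\end{equation}
In this section it matters only that the $B_m$ are differential operators in $x$ with coefficients in~$R_0$.

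With $\z=z_{n+1}$, the \emph{loop operator} is the derivation
\[
\nabla(\z)=\sum_{m\ge0}\z^{-m-1}\delta_m\colon\ E_n\longrightarrow E_{n+1}.
\]
On $R_n$ it equals $\sum_k(2k+1)!!\,\z^{-2k-2}\p_{t_k}$, so
\begin{equation}\label{Wstep}
W_{n+1}=\nabla(z_{n+1})\,W_n\qquad(n\ge2).
\end{equation}

We note two consequences of the definition of a pair. The Schr\"odinger equation in~\eqref{linear} gives
\begin{equation}\label{Dx}
\p_xD(z,w)=\psi(z)\,\psi^*(w).
\end{equation}
Differentiating~\eqref{residue} repeatedly gives $\res_z(\p_x^i\psi)(\p_x^j\psi^*)=0$, by induction on~$j$. Hence
\begin{equation}\label{orth}
\res_z\,(P\psi(z))\,(Q\psi^*(z))=0
\end{equation}
for all differential operators $P,Q$ with coefficients in~$R_0$.

\subsection{The basic identity}
In this subsection $z,w\in\{z_1,\dots,z_n\}$ and $\z=z_{n+1}$.

\begin{lemma}\label{key}
We have
\[
\nabla(\z)\,\psi(z)=-\psi(\z)\,D(z,\z),\qquad \nabla(\z)\,\psi^*(z)=-\psi^*(\z)\,D(\z,z).
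\]
\end{lemma}

\begin{proof}
Expanding~\eqref{defD} in $\z^{-1}$ gives
\begin{equation}\label{lead}
D(z,\z)=\bigl(-\psi(z)\,\z^{-1}+O(\z^{-2})\bigr)e^{-\xi(\z)},\qquad
D(\z,z)=\bigl(\psi^*(z)\,\z^{-1}+O(\z^{-2})\bigr)e^{\xi(\z)}.
\end{equation}
We claim that every differential operator $P$ with coefficients in $R_0$ satisfies
\begin{equation}\label{reproduce}
P\psi(z)=-\res_\z\,(P\psi(\z))\,D(z,\z),\qquad P\psi^*(z)=\res_\z\,(P\psi^*(\z))\,D(\z,z).
\end{equation}
For $P=1$ this follows from~\eqref{lead}. If it holds for $P$, then applying $\p_x$ shows that it holds for $\p_x\circ P$, because the terms in which $\p_x$ falls on $D$ vanish by \eqref{Dx} and~\eqref{orth}. The claim follows by $R_0$-linearity.

Now take $P=B_m$. By~\eqref{flows}, we may then write $\delta_m$ in place of $P$ in~\eqref{reproduce}. The form of the wave functions shows that
\[
\delta_m\psi(\z)=\z^m\psi(\z)+O(\z^{-1})\,e^{\xi(\z)},\qquad
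\delta_m\psi^*(\z)=-\z^m\psi^*(\z)+O(\z^{-1})\,e^{-\xi(\z)}.
\]
By~\eqref{lead}, the error terms become $O(\z^{-2})$ after multiplication by the kernel, so they have no residue. Thus
\[
\delta_m\psi(z)=-\res_\z\,\z^m\psi(\z)D(z,\z),\qquad \delta_m\psi^*(z)=-\res_\z\,\z^m\psi^*(\z)D(\z,z).
\]
Both $\psi(\z)D(z,\z)$ and $\psi^*(\z)D(\z,z)$ are $O(\z^{-1})$, so these equations for $m\ge0$ give all their coefficients.
\end{proof}

\begin{prop}\label{basic}
For all $z,w\in\{z_1,\dots,z_n\}$, equal or not,
\begin{equation}\label{basic1}
\nabla(\z)\bigl(\psi(z)\psi^*(w)\bigr)=-\p_x\bigl(D(z,\z)\,D(\z,w)\bigr).
\end{equation}
If $z$ and $w$ are different variables, then
\begin{equation}\label{basic2}
\nabla(\z)\,D(z,w)=-D(z,\z)\,D(\z,w).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{key}, the left side of~\eqref{basic1} is
\[
-D(z,\z)\,\psi(\z)\psi^*(w)-\psi(z)\psi^*(\z)\,D(\z,w),
\]
which is the right side by~\eqref{Dx}.

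By \eqref{Dx} and~\eqref{basic1}, the two sides of~\eqref{basic2} have the same $x$-derivative. Their difference therefore has the form $r\,e^{\xi(z)-\xi(w)}$, where $r\in R_{n+1}$ and $(\p_x+z-w)\,r=0$. Let $z_j$ be the one of $z,w$ with the larger index. The operator $\p_x+z-w$ raises the $z_j$-degree of every nonzero element of $R_j$ by one, so it is injective on~$R_j$. It acts coefficientwise in the later variables, so it is injective on $R_{n+1}$ as well. Hence $r=0$.
\end{proof}

\section{From the kernel to the $n$-point functions}\label{sec3}

\subsection{The two-point function}
Put $\beta(z)=\psi(z)\psi^*(z)$ and $\chi(z)=\psi_x(z)/\psi(z)$.

\begin{lemma}\label{diag}
\textup{(i)} We have $\beta_x(z)=\nabla(z)\,u$.

\textup{(ii)} The coefficients of $\chi(z)-z$ are the values at $u$ of fixed elements of $\A$ without constant term, and
\begin{equation}\label{betachi}
\frac{\psi_x^*(z)}{\psi^*(z)}=\chi(-z),\qquad \beta(z)=\frac{2z}{\chi(z)-\chi(-z)}.
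\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{flows} and~\eqref{orth},
\[
0=\res_z\,(\delta_m\psi)\,\psi^*=\res_z z^m\beta+\delta_m\phi_1\qquad(m\ge0).
\]
So $\beta(z)=1-\nabla(z)\phi_1$; in particular $\beta$ is even in~$z$. The coefficient of $z^0e^{\xi}$ in $L\psi=z^2\psi$ gives $\p_x\phi_1=-u$, and (i) follows.

(ii) The series $\eta=\chi-z$ is $O(z^{-1})$, and $L\psi=z^2\psi$ becomes
\[
2z\eta=-2u-\eta_x-\eta^2 .
\]
This determines the coefficients of $\eta$ recursively, as differential polynomials without constant term. The same argument applies to $\psi^*(-z)$, which gives the first formula in~\eqref{betachi}. Finally, $\beta\chi=\psi_x\psi^*=z+O(z^{-1})$, and \eqref{orth} with $P=\p_xL^k$, $Q=1$ gives $\res_z z^{2k}\beta\chi=0$ for all $k\ge0$. So the odd part of $\beta\chi$ is~$z$. As $\beta$ is even, this is the second formula.
\end{proof}

\begin{prop}\label{two}
Formula~\eqref{main} holds for $n=2$.
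\end{prop}

\begin{proof}
Write $z=z_1$, $w=z_2$ and $G=-D(z,w)D(w,z)-(z-w)^{-2}$. Identity~\eqref{basic1} with two equal arguments says that $\p_xG=\nabla(w)\beta(z)$. By Lemma~\ref{diag}\,(i) and~\eqref{ddOmega},
\begin{equation}\label{ddG}
\p_x^2G=\nabla(w)\nabla(z)\,u=\p_x^2W_2 .
\end{equation}
It remains to fix the constants of integration. By \eqref{defD} and~\eqref{betachi},
\begin{equation}\label{Gchi}
G=\beta(z)\beta(w)\,\frac{\bigl(\chi(z)-\chi(-w)\bigr)\bigl(\chi(w)-\chi(-z)\bigr)}{(z^2-w^2)^2}-\frac1{(z-w)^2}.
\end{equation}
By Lemma~\ref{diag}\,(ii), this is the value at $u$ of a series in $\A((z^{-1}))((w^{-1}))$ that depends neither on $u$ nor on the pair. When all $u_i$ are set to zero we have $\chi(z)=z$ and $\beta=1$, and the series vanishes. Thus each coefficient of $G-W_2$ is the value of a fixed element $H\in\A$ without constant term.

By~\eqref{ddG}, the polynomial $\p^2H$ vanishes at every solution that has a pair of wave functions. By~(E), the numbers $\p_x^iu|_{\bt=0}$ can be prescribed arbitrarily for such a solution. Hence $\p^2H=0$ in~$\A$. Now $\p$ preserves the polynomials without constant term, and it is injective on them: if $u_N$ is the highest variable occurring in such a polynomial, then $u_{N+1}$ occurs in its derivative. So $H=0$.
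\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $F_n\in R_n$ be the sum over $S_n/C_n$ in~\eqref{main}. By~\eqref{basic2} and the Leibniz rule, $-\nabla(z_{n+1})$ acts on each of its terms by replacing one factor $D(z_i,z_j)$ with $D(z_i,z_{n+1})D(z_{n+1},z_j)$, and summing over the choice of the factor. Every cyclic order of $1,\dots,n+1$ is obtained exactly once by inserting $n+1$ into a cyclic order of $1,\dots,n$. Therefore
\[
\nabla(z_{n+1})\,F_n=-F_{n+1}\qquad(n\ge2).
\]
Also $\nabla(z_3)$ annihilates $(z_1-z_2)^{-2}$. The theorem now follows from Proposition~\ref{two} and~\eqref{Wstep} by induction on~$n$.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Suppose first that $u$ has a pair of wave functions. By~\eqref{betachi} we have $\psi_x\psi^*-\psi\psi^*_x=2z$, so
\begin{equation}\label{halves}
\psi_x\psi^*=\tfrac12\beta_x+z,\qquad \psi\psi_x^*=\tfrac12\beta_x-z .
\end{equation}
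Multiply $\beta_{xx}=2(z^2-2u)\beta+2\psi_x\psi^*_x$ by $\beta$ and use~\eqref{halves}. This shows that $\beta$ solves~\eqref{beq}, so $\beta=b$. Then \eqref{halves} and~\eqref{defD} give
\[
K(z,w)=\psi^*(z)\,\psi(w)\,D(z,w).
\]
Each cyclic product of $K$ is thus $b(z_1)\cdots b(z_n)$ times the corresponding product of~$D$, and \eqref{mainK} follows from~\eqref{main}. Both sides of~\eqref{mainK} are values of fixed series with coefficients in~$\A$. By~(E) these series are equal, so \eqref{mainK} holds for every solution.\qed

\section{Further remarks}\label{sec4}

\subsection{Existence of the tau-structure}
The first equality in~\eqref{ddG} was obtained without reference to the $\Omega_{p,q}$, and by~(E) it holds in~$\A$. Since $\p^2$ is injective on polynomials without constant term, only the monomials $z^{-2p-2}w^{-2q-2}$ with $p,q\ge0$ occur in the series~\eqref{Gchi}. Their coefficients, divided by $(2p+1)!!\,(2q+1)!!$, satisfy~\eqref{ddOmega}. They also satisfy~\eqref{taustr}, as one sees by applying $\p^2$ to each relation. So the argument proves the existence and uniqueness of the canonical tau-structure as well.

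\subsection{The KP hierarchy}
Section~\ref{sec2} used the Schr\"odinger equation for two purposes only: to express the $\delta_{2k}$ by differential operators, and to write a primitive of $\psi(z)\psi^*(w)$ in closed form. For a pair of wave functions of the KP hierarchy, take $\xi(z)=\sum_{m\ge1}s_mz^m$ with $s_1=x$, let $\delta_m=\p_{s_m}$ for $m\ge1$, and keep $\delta_0$ as above. Define $D(z,w)$ as the unique solution of~\eqref{Dx} in $R_n\,e^{\xi(z)-\xi(w)}$. Then \eqref{lead} still holds, and Lemma~\ref{key} and Proposition~\ref{basic} remain true with the same proofs.

\end{document}
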